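\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Discrete Breathers in Wide Carbon Nanotubes of Arbitrary Chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the atomistic nanotube model of Savin and Kivshar supports {\em exact, nonradiating discrete breathers} for all but finitely many chiral indices $(n,m)$. In this model such modes had been found only numerically, and only in zigzag tubes. The new breathers have small amplitude and bifurcate from a gap that rolling opens at the Dirac point of the in-plane phonons, near 1086~cm$^{-1}$. For $n\ne m$ the gap is complete, and we find its width to leading order in the curvature. Armchair tubes have no such gap, but they carry rotating breathers, and the number of their families grows at least linearly with $m$.
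\end{abstract}

\maketitle

Carbon nanotubes~\cite{iijima} are nearly one-dimensional crystals with strongly anharmonic bonds. This makes them natural hosts for discrete breathers, which are time-periodic, spatially localized vibrations of a perfect lattice~\cite{flach}. A breather stores energy indefinitely only if none of its harmonics excites a propagating phonon. In a nanotube, with its many overlapping phonon branches, this is a severe restriction.

Savin and Kivshar~\cite{sk} studied axially symmetric vibrations of zigzag and armchair tubes numerically. Of the localized modes they found, only the twisting breather of zigzag tubes did not radiate, and they concluded that the existence of genuine breathers depends on chirality. Simulations with the Brenner potential also showed localization in zigzag but not in armchair tubes~\cite{kinoshita}. Later studies, which include armchair and chiral tubes, are numerical~\cite{later} or use shell theory~\cite{smirnov}. Existence proofs are known for weakly coupled oscillators~\cite{ma}, for diatomic chains~\cite{diatomic}, and for a scalar honeycomb lattice with an on-site potential~\cite{hofstrand}. We know of none for an atomistic nanotube, which is free to stretch, twist and bend.

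In this Letter we give such a proof for the full three-dimensional model of Ref.~\cite{sk}, and show that in wide tubes {\em chirality is no obstacle}. The proof rests on three facts: (I) the tube is statically stable; (II) rolling opens a gap at a conical point of the phonon spectrum; (III) the nonlinearity at the edge of this gap is soft.

Each atom has three bond vectors ${\bf l}_j$, $j=0,\pm1$ (mod 3), which we call its star. We take the atomic mass, the bond length $\rho_0$ and the bond stiffness $K_1$ as units. The Hamiltonian is $\sum_i(\frac12|\dot{\bf x}_i|^2+\Phi_i)$, where the energy of a star is
\begin{align}
\Phi=\sum_j\Big[&\frac12V(|{\bf l}_j|)+\frac{2\eta}{3}\Big(\cos\Theta_j+\frac12\Big)^2\nonumber\\
&+\frac{\gamma}{144}(1-{\bf n}_j\cdot{\bf n}_{j+1})\Big].\label{model}
\end{align}
Here $V(\rho)=[1-e^{-\alpha(\rho-1)}]^2/2\alpha^2$, $\Theta_j$ is the angle between ${\bf l}_j$ and ${\bf l}_{j+1}$, and ${\bf n}_j$ is the unit vector along ${\bf l}_j\times{\bf l}_{j+1}$. These are the potentials of Ref.~\cite{sk}, with angles oriented so that the flat sheet has zero energy. The constants used there give $\alpha=2.537$, $\eta=3\epsilon_v/2K_1\rho_0^2=0.0309$ and $\gamma=144\epsilon_t/K_1\rho_0^2=0.451$, and $\omega^2=2$ corresponds to 1200~cm$^{-1}$. We assume only that
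\begin{equation}
\alpha>0,\qquad 0<\eta\le1/30,\qquad 0<\gamma\le1.\label{range}
\end{equation}

The flat sheet has sublattices A and B. Let ${\bf e}_j$ be the bonds from A to B, ordered counterclockwise. The tube $(n,m)$, $n\ge m\ge0$, has the chiral vector ${\bf C}=n({\bf e}_0-{\bf e}_1)+m({\bf e}_0-{\bf e}_{-1})$. We put ${\bf t}={\bf C}/|{\bf C}|$ and $\kappa=2\pi/|{\bf C}|$, so that the radius is close to $1/\kappa$. The angle between ${\bf t}$ and the zigzag direction is $\theta$. The tube has an $N$-fold axis, $N=\gcd(n,m)$. Our main result is the following.

{\em Fix parameters satisfying (\ref{range}). For all but finitely many $(n,m)$, the infinite tube has a phonon band edge $\omega_+$ with the following property. For every sufficiently small $\varepsilon>0$, the equations of motion have a solution of minimal period $2\pi/\omega$, where $\omega^2=\omega_+^2-\varepsilon^2$. Its largest vibration amplitude lies between two positive multiples of $\varepsilon$. Both the vibration and the static strain decay exponentially along the tube.}

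{\em If $n\ne m$, then $\omega$ lies in a gap of the entire phonon spectrum near $\omega^2=\lambda_D\equiv\frac32(1+3\eta)$. To leading order in $\kappa$, the width of this gap in $\omega^2$ is}
\begin{equation}
\begin{cases}
\frac12(1-6\eta)\kappa,& n-m\not\equiv0\pmod 3,\\[2pt]
\frac18\Lambda\kappa^2\cos3\theta,& n-m\equiv0\pmod 3,
\end{cases}\label{gap}
\end{equation}
{\em where $\Lambda=18\eta+\gamma/4+\gamma/(12\eta)$. If $n=m$, there are at least $c_0m$ distinct families of breathers, with $c_0>0$ independent of $m$.}

We begin with the flat sheet. Let $p_j$, $\psi_j$ and $w_j$ be the components of the variation $\delta{\bf l}_j$ along ${\bf e}_j$, along ${\bf e}_j^\perp={\bf n}\times{\bf e}_j$ and along the normal ${\bf n}$. Put $\zeta=e^{2\pi i/3}$ and $s_j=\im\zeta^j$. We expand any triple as $p_j=p^0+p^+\zeta^j+p^-\zeta^{-j}$, and a bar denotes complex conjugation. The Hessian of (\ref{model}) is
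\begin{equation}
\Phi''_0=\frac12\sum_j|p_j|^2+3\eta\sum_j|\psi_j-\psi^0|^2+\frac\gamma4|w^0|^2.\label{hess}
\end{equation}
It vanishes only on rigid rotations of the star. Hence the $6\times6$ dynamical matrix $D({\bf k})$ is positive definite unless ${\bf k}$ is a reciprocal lattice vector.

Let $z_j=e^{i{\bf k}\cdot{\bf e}_j}$, $f=\sum z_j$ and $f_\pm=\sum z_j\zeta^{\pm j}$. Since $z_0z_1z_{-1}=1$,
\begin{equation}
|f|^2+|f_+|^2+|f_-|^2=9,\qquad f_+f_-=f^2-3\bar f.\label{id}
\end{equation}
The function $f$ vanishes only at the zone corners $\pm{\bf K}$, and we take $z_j=\zeta^j$ at ${\bf K}$. The out-of-plane eigenvalues of $D$ are $\gamma(3\pm|f|)^2/36<\lambda_D$. In the plane, bond stretching alone gives the eigenvalues $0$, $(3\pm|f|)/2$ and $3$, and the angles add a form lying between $0$ and $18\eta$. The whole spectrum therefore lies below $4\lambda_D=6+18\eta$. Moreover, $\lambda_D$ is not an eigenvalue if $|f|>27\eta$, and in particular if $|f|>1$.

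For $|f|\le1$ we use circular components, defined by ${\bf e}_j\cdot{\bf u}=(u_+\zeta^j+u_-\zeta^{-j})/\sqrt2$. Call them $a_\pm$ for ${\bf u}_{\rm A}$ and $b_\pm$ for $-{\bf u}_{\rm B}$. With $\mu_\pm=1\pm6\eta$, the in-plane part of $D-\lambda_D$ is
\begin{equation}
\begin{pmatrix}H_{\rm A}&X\\X^*&H_{\rm B}\end{pmatrix},\qquad
X=\frac12\begin{pmatrix}\mu_+f&\mu_-f_+\\ \mu_-f_-&\mu_+f\end{pmatrix},\label{block}
\end{equation}
where $H_{\rm A,B}=\frac\eta2(9-d_{\rm A,B}d_{\rm A,B}^*)$, $d_{\rm A}=(f_-,-f_+)^T$ and $d_{\rm B}=(\bar f_+,-\bar f_-)^T$. Its determinant is
\begin{align*}
&\Big(\frac94\eta^2|f|^2\Big)^2+|\det X|^2-\frac{\eta^2}4\Big[|f|^4\operatorname{tr}XX^*\\
&\qquad+|f|^2\big(|X^*d_{\rm A}|^2+|Xd_{\rm B}|^2\big)+|d_{\rm A}^*Xd_{\rm B}|^2\Big].
\end{align*}
By (\ref{id}), $|\det X|=|6\eta f^2+\frac34\mu_-^2\bar f|\ge0.28|f|$. Also $\operatorname{tr}XX^*\le3$, $|d_{\rm A,B}|\le3$ and $|f_+f_-|\le4|f|$, so $|X^*d_{\rm A}|$ and $|Xd_{\rm B}|$ are at most $\frac92|f|$. The determinant is thus at least $(0.28^2-57\eta^2)|f|^2\ge|f|^2/100$.

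Consequently, {\em $\lambda_D$ is an eigenvalue only at $\pm{\bf K}$}. At ${\bf K}$ the kernel of (\ref{block}) is spanned by the components $a_+$ and $b_-$, and the other in-plane eigenvalues of $D$ are $3$ and $18\eta$. To first order in ${\bf k}-{\bf K}$, the only entry of (\ref{block}) within this kernel is $\mu_-f_+/2$. This gives a Dirac cone $\lambda_D\pm v_D|{\bf k}-{\bf K}|$ with $v_D=\frac34(1-6\eta)$.

Next we construct the tube. A planar star near $({\bf e}_j)$ generates a periodic sheet with deformation gradient $G=\frac23\sum{\bf l}_j\otimes{\bf e}_j$, which we may take symmetric. Roll this sheet along $G{\bf C}$. All atoms are then equivalent, and the energy per atom is analytic in the star, $\kappa$ and ${\bf t}$, and even in $\kappa$. At $\kappa=0$ it has a nondegenerate minimum at $({\bf e}_j)$. For small $\kappa$ the minimum persists and moves by $O(\kappa^2)$.

The five parameters varied are the radius, two relative shifts of the sublattices, the axial stretch and the twist. Stationarity in the first three makes the force on each atom vanish. The force and torque transmitted through a cross section are then the same for all sections, and are axial by screw symmetry. They vanish by stationarity in the last two parameters. This is our equilibrium tube.

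In frames carried along by the rolling, the dynamical matrix $D({\bf k})$ of the tube is again $6\times6$. It is defined for all ${\bf k}$ and is analytic in $({\bf k},\kappa,{\bf t})$. The allowed wave vectors lie on the lines ${\bf k}\cdot{\bf t}\in\kappa\mathbb Z$. The lines with ${\bf k}\cdot{\bf t}/\kappa\equiv\ell\pmod N$ form the {\em sector} $\ell$.

A breather deforms the tube statically and may move its two ends rigidly, so we use internal coordinates. Divide the tube into layers $\nu\in\mathbb Z$, each consisting of $N$ unit cells related by rotation, with successive layers related by a fixed screw motion. Order the atoms layer by layer, A atoms first. A line meets a cylinder in three points only if it is parallel to the axis, so no three consecutive atoms are collinear. Locate each atom by a distance, an angle and a dihedral angle relative to its three predecessors, and let $y_\nu\in\mathbb R^{6N}$ be the deviations of these from equilibrium.

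The $y_\nu$ are unconstrained. They determine the configuration up to a rigid motion, and each $\Phi_i$ depends on finitely many of them. Changing one of them moves finitely many atoms and displaces a half tube rigidly, so the first variation of the energy vanishes. Hence
\begin{equation}
D=T^*\mathcal BT,\label{fact}
\end{equation}
where $T$ is the linearized map from displacements to $y$, and $\mathcal B$ is the Hessian in $y$. Both have finite range.

The first fact we need is {\em (I): for small $\kappa$, the operator $\mathcal B$ is positive and boundedly invertible on square-summable sequences.} For other potentials, stability of zigzag tubes was proved in Ref.~\cite{fmps}, and Ref.~\cite{ss} gives a criterion that can be tested on a given chiral tube. We need all chiralities at once.

Rigid translations across the axis are Bloch waves with wave vectors $\pm\kappa\hat{\bf k}$, where $\hat{\bf k}=G^2{\bf t}/|G{\bf t}|^2$. Write ${\bf k}=k_c\hat{\bf k}+q{\bf t}^\perp$, so that the allowed lines are $k_c\in\kappa\mathbb Z$. The function $P=\det D$ is even in ${\bf k}$ by time reversal, and even in $\kappa$ by reflection in the sheet. Let $\varrho=|(k_c,q,\kappa)|$ be small. Eliminating the three optical components leaves a form in the circumferential, axial and normal displacements $(u_c,u_z,u_n)$. Up to $O(\varrho^3)$, it is a positive definite form in the strains
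\[
ik_cu_c+\kappa u_n,\qquad iqu_z,\qquad iqu_c+ik_cu_z.
\]
The determinant of this linear map has modulus $\kappa q^2$. Therefore, uniformly in ${\bf t}$,
\begin{equation}
P=c_1\kappa^2q^4+P_8(k_c,q,\kappa)+O(\varrho^{10}),\label{P}
\end{equation}
with $c_1>0$ and $P_8$ a homogeneous polynomial of degree eight. At $\kappa=0$ the acoustic eigenvalues are of exact orders $|{\bf k}|^2$, $|{\bf k}|^2$ and $|{\bf k}|^4$, so there $P_8>0$ for ${\bf k}\ne0$.

Rigid motions determine $P_8$ at $q=0$. If the wave vector of a translation is detuned by ${\bf k}'$, its bond variations are $O(|{\bf k}'|)$. Its row and column of $D$ are then $O(|{\bf k}'|)$, and its diagonal entry is $O(|{\bf k}'|^2)$. So $P$ vanishes to second order at $\pm\kappa\hat{\bf k}$.

At ${\bf k}=0$ there are two null vectors, the axial translation and the axial rotation, and their $2\times2$ block is $O(|{\bf k}|^2)$. For the diagonal entries this follows from evenness in ${\bf k}$. For the mixed entry it follows from rotation invariance,
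\begin{equation}
\Phi''({\bm\Omega}\times{\bf l},\delta{\bf l})=\sum_j({\bm\Omega}\times\nabla_j\Phi)\cdot\delta{\bf l}_j,\label{rot}
\end{equation}
because the right side vanishes when ${\bm\Omega}$ and all $\delta{\bf l}_j$ are axial. Thus $P=O(|{\bf k}|^4)$. Rescaling $k_c$ by $\kappa$ and letting $\kappa\to0$ transfers these eight zeros to $P_8$, so
\[
P_8(k_c,0,\kappa)=c_2k_c^4(k_c^2-\kappa^2)^2,\qquad c_2>0.
\]

Consider the compact set of directions $(k_c,q,\kappa)/\varrho$ with $\kappa=0$ or $k_c/\kappa\in\mathbb Z$. Wherever the first term of (\ref{P}) vanishes on this set, $P_8$ is positive, except at $q=0$, $k_c\in\{0,\pm\kappa\}$. So for small $\varrho$ we have $P>0$ on the allowed lines, except possibly on the segments $k_c\in\{0,\pm\kappa\}$, $|q|\le\kappa$.

On these segments $P$ is divisible by $q^4$. For $k_c=0$ we have just shown this. For $k_c=\pm\kappa$, a rigid tilt of the tube is a Bloch wave whose amplitude grows linearly along the axis. It yields a vector $u_0+qu_1$, with $u_0$ the translation, on which $T$ is $O(q^2)$. By (\ref{fact}) the corresponding row and column of $D$ are $O(q^2)$ and the diagonal entry is $O(q^4)$. Taylor's formula applied to (\ref{P}) now gives $P=\kappa^2q^4[c_1+O(\kappa^2)]$ on the three segments.

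Away from ${\bf k}=0$, the matrix $D$ is positive by continuity from the flat sheet. Following each allowed line inward, we see that $D$ is positive definite except at three points, where $P$ has zeros of order exactly four. The Fourier symbol of $D$ with respect to $\nu$ is a direct sum of $N$ matrices $D({\bf k})$. Its determinant therefore has exactly twelve zeros on the unit circle, counted with multiplicity.

The solution space of a square system of constant-coefficient difference equations on $\mathbb Z$ has dimension equal to the number of nonzero roots of the determinant of its symbol~\cite{glr}. The solutions of $Tu=0$ are the six infinitesimal rigid motions, which grow at most linearly. So $\det T$ has six roots on the unit circle, and $|\det T|^2$ accounts for all twelve zeros. By (\ref{fact}) the symbol of $\mathcal B$ is nonnegative and nowhere singular. This proves (I).

We now turn to the gap. The half-turn about the normal through a bond midpoint, combined with complex conjugation, makes $D({\bf k})$ real in a suitable basis. Near ${\bf K}$, the two eigenvalues close to $\lambda_D$ therefore have the form $\lambda_0\pm|{\bf b}|$, with $\lambda_0$ and ${\bf b}\in\mathbb R^2$ analytic. At $\kappa=0$, ${\bf k}={\bf K}$ we have $\nabla\lambda_0=0$ and ${\bf b}=0$, and the Jacobian of ${\bf b}$ is $v_D$ times an orthogonal matrix. By the implicit function theorem the cone persists, with apex ${\bf K}_\kappa={\bf K}+O(\kappa^2)$ and slopes close to $v_D$.

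Call a sector {\em admissible} if its distance $\delta$ from $\pm{\bf K}_\kappa$ satisfies $0<\delta<\delta_0$, where $\delta_0$ is small and independent of the tube. Its spectrum has a gap around $\lambda_0({\bf K}_\kappa)$ of width $2\delta[v_D+O(\kappa+\delta)]$. Let $\omega_+^2$ be the upper edge. Wherever this edge is attained, $\partial_q|{\bf b}|=-\partial_q\lambda_0$ is small, and so
\[
\partial_q^2(\lambda_0+|{\bf b}|)=\frac{|\partial_q{\bf b}|^2-(\partial_q|{\bf b}|)^2}{|{\bf b}|}+O(1)>0.
\]
The edge is thus a nondegenerate minimum. Its eigenvalue is simple, so by the half-turn symmetry its eigenvector has equal weights on A and B.

The second fact is {\em (II): for small $\kappa$ and $n\ne m$, no allowed line meets $\pm{\bf K}_\kappa$, and the gap is given by (\ref{gap}).} This is the phonon counterpart of the known rules for the electronic gap~\cite{hamada,km}. We have ${\bf K}\cdot{\bf C}\equiv2\pi(m-n)/3\pmod{2\pi}$. If $3$ does not divide $n-m$, the nearest line is at distance $\kappa/3+O(\kappa^2)$, and (II) follows.

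Otherwise ${\bf K}$ lies on an allowed line, and we need the shift $S=({\bf K}_\kappa-{\bf K})\cdot{\bf t}$. It is analytic in $(\theta,\kappa)$ and even in $\kappa$. It is even in $\theta$ by mirror symmetry, is unchanged by rotation through $2\pi/3$, and changes sign with ${\bf t}$. So it contains only the harmonics $\cos3\theta,\cos9\theta,\dots$, and $S/(\kappa^2\cos3\theta)$ is analytic.

The rolled geometry depends on ${\bf t}$ only through the curvature tensor $\kappa\,G{\bf t}\otimes G{\bf t}/|G{\bf t}|^3$. Each power of $\kappa$ brings two factors of ${\bf t}$, and the one derivative in $G$ needed for the equilibrium brings at most two more. The $\kappa^2$ term of $S$ thus has degree at most seven in ${\bf t}$, which excludes $\cos9\theta$. Hence
\begin{equation}
S=\kappa^2\cos3\theta\,[S_0+O(\kappa^2)]\label{shift}
\end{equation}
uniformly in $\theta$, and the constant $S_0$ can be computed in a zigzag tube.

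In that tube let the bond $j=0$ be axial, and let the other two make an angle $\vartheta$ with the cross section. Closure of the tube constrains only the bond directions, so all bonds have unit length. The triple product of a star is $\cos^2\vartheta\sin(\sqrt3\kappa/2)$. To leading order the star is therefore a regular pyramid of height $h=\kappa/4$. If the two angles next to the axial bond exceed the mean angle by $\sqrt3\Delta$, the relevant part of the energy is $9\eta\Delta^2+\frac18\gamma h^2(1-4\Delta)$. Minimizing gives
\[
\Delta=\gamma h^2/(36\eta).
\]
At order $\kappa^2$ the effects of $h$ and $\Delta$ on the spectrum add.

Consider $h$ first. Refer $(p_j,\psi_j,w_j)$ to the orthonormal bond frame ${\bf l}_j\simeq{\bf e}_j-h{\bf n}$, ${\bf e}_j^\perp$, ${\bf m}_j\simeq{\bf n}+h{\bf e}_j$, where ${\bf n}$ is the axis of the pyramid. To first order $\nabla_j\Phi=-(\gamma h/12){\bf m}_j$, and
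\begin{align}
\Phi''={}&\Phi_0''+\frac{\gamma h}6\re\sum_j\bar p_jw_j\nonumber\\
&+\Big(\frac\gamma6-6\eta\Big)h\re\sum_j\bar\psi_j\frac{w_{j+1}-w_{j-1}}{\sqrt3}.\label{pyr}
\end{align}
The $pw$ term follows because the angular energies do not depend on bond lengths. The $\psi w$ term follows from (\ref{rot}) applied to a tilt, for which $w_j=-{\bm\Omega}\cdot{\bf e}_j^\perp$ and $\psi_j=h{\bm\Omega}\cdot{\bf e}_j$. The omitted $O(h^2)$ terms have threefold symmetry and do not split the Dirac pair.

The frames at the two ends of a bond differ by a half-turn and a twist $\chi_j$ about the bond. If the displacement of each atom is resolved in its own bond frames, then
\begin{align*}
p_j&=-z_jp_j^{\rm B}-p_j^{\rm A},\\
\psi_j&=-z_j(\psi_j^{\rm B}\cos\chi_j+w_j^{\rm B}\sin\chi_j)-\psi_j^{\rm A},\\
w_j&=z_j(w_j^{\rm B}\cos\chi_j-\psi_j^{\rm B}\sin\chi_j)-w_j^{\rm A}.
\end{align*}
Mirror symmetry gives $\chi_0=0$. An axial translation has $z_j=1$, $\psi^{\rm A}_j=-\psi^{\rm B}_j=-s_j$ and $w^{\rm A}_j=-w^{\rm B}_j=h(\re\zeta^j-1)$, and it must give $w_j=0$. Hence $\chi_j=4hs_j$ to leading order.

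At ${\bf K}$ the two Dirac modes have parities $\sigma=\pm1$ under reflection in a cross section. Allowing a real normal amplitude $r=O(h)$, we take
\[
(p_j^{\rm A},\psi_j^{\rm A},w_j^{\rm A})=(\zeta^j-hr,\ i\zeta^j,\ r+h\zeta^j),
\]
and $\sigma$ times the complex conjugate for B. The squared norm per atom is $2+r^2$. Omitting $O(h^2)$ corrections that affect both parities equally, the components that contribute are
\begin{gather*}
\sigma p^0=p^+=-(1-\sigma hr),\qquad \psi^+=-i(1-4\sigma h^2),\\
w^0=\sigma h-r,\qquad w^+=\sigma r+(2\sigma-1)h.
\end{gather*}
With the same omission, (\ref{pyr}) equals
\[
3+9\eta+\frac\gamma4r^2-\sigma hr(6+\gamma-18\eta)-\sigma h^2(36\eta+2\gamma).
\]
Eliminating $r$ shifts both parities equally, so only the last term splits them.

The distortion $\Delta$ turns ${\bf e}_j$ through the angle $2\Delta s_j$. It gives $\sigma p^0=p^+=-(1-\sigma\Delta)$ and $\psi^+=-i(1+\sigma\Delta)$, which changes (\ref{hess}) by $(18\eta-6)\sigma\Delta$. It also gives the energy a slope $6\eta\Delta s_j$ with respect to the direction of bond $j$. The second variation of that direction is $-2\re\bar p_j\psi_j=4\sigma s_j$, which adds $36\eta\sigma\Delta$. Dividing by the norm, we find that the part of the eigenvalue odd in $\sigma$ is
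\[
-\sigma\big[h^2(18\eta+\gamma)+3(1-9\eta)\Delta\big]=-\sigma h^2\Lambda.
\]
By mirror symmetry the apex moves along ${\bf t}$, so $|S_0|=\Lambda/(16v_D)>0$. Together with (\ref{shift}) this proves (II).

We can now set up the nonlinear problem. Fix a tube and an admissible sector $\ell$. For $n\ne m$ we take a sector containing the upper edge of the complete gap. Below, the positive constants $c$ and $C$ may depend on the tube but not on $\varepsilon$. Let $\tau$ be the time multiplied by $\omega$, and let $\langle\cdot\rangle$ be the average over $\tau$. We write
\[
{\bf x}_i=\langle{\bf x}_i\rangle+R_i\,v_i(\tau),\qquad\langle v_i\rangle=0.
\]
The mean configuration is described by $y$. The matrix $R_i$ is the equilibrium frame of atom $i$, turned by the rotation that best fits its equilibrium star to its mean star. Periodic solutions are critical points of
\begin{equation}
F(y,v)=\sum_i\Big\langle\Phi_i-\frac{\omega^2}2|\partial_\tau v_i|^2\Big\rangle,\label{F}
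\end{equation}
since varying finitely many ${\bf x}_i$ changes only finitely many $y_\nu$ and $v_i$. We drop the constant and linear Taylor terms of each $\Phi_i$; the linear ones cancel in the sum.

We measure each $v_i$ in the Sobolev norm $H^1$ on the circle. The norms $\|\cdot\|$ and $\|\cdot\|_\infty$ are the square-sum and supremum norms over sites. Because $H^1$ is an algebra and the interactions have finite range, $F$ is analytic near zero in the norm $\|\cdot\|$. Its quadratic part is $\frac12(y,\mathcal By)+\frac12\langle(v,(D+\omega^2\partial_\tau^2)v)\rangle$.

By (I), the equation $\partial_yF=0$ has a unique small solution $y(v)$. By uniqueness, $F(y(v),v)$ is invariant under time shifts and under the rotation $i\mapsto i'$ through $2\pi/N$. We may therefore seek critical points among functions with
\begin{equation}
v_{i'}(\tau)=v_i(\tau-2\pi\ell/N).\label{sym}
\end{equation}
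The first harmonic of such a function lies in sector $\ell$. Let $u$ be its part above the gap. The rest of $v$ consists of the part below the gap and of higher harmonics, whose frequencies lie above the spectrum. On this rest the quadratic form is negative definite, uniformly in $\varepsilon$.

The implicit function theorem now expresses $y$ and $v-u$ analytically through $u$, with norms at most $C\|u\|_\infty\|u\|$. Terms cubic in $u$ average to zero, so $F$ reduces to
\begin{align}
J(u)={}&\tfrac12\|u\|_\varepsilon^2+J_4(u)+O(\|u\|_\infty^3\|u\|^2),\label{J}\\
J_4(u)={}&F_4(u)+\tfrac12\big\langle(g_2,(4\omega^2-D)^{-1}g_2)\big\rangle\nonumber\\
&+\min_y\big[\tfrac12(y,\mathcal By)+(g_0,y)\big].\label{J4}
\end{align}
Here $\|u\|_\varepsilon^2=\langle(u,(D-\omega^2)u)\rangle$, and $F_4$ is the quartic part of $F(0,u)$. The quantities $g_0$ and $g_2$, quadratic in $u$, are the gradients of the cubic part of $F$ in $y$ and in the second harmonic. In particular $|J_4|\le C\|u\|_\infty^2\|u\|^2$. Because the static term is a minimum, any trial strain gives an upper bound on $J_4$.

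The third fact is {\em (III): for small $\kappa$ and $\delta_0$, the value of (\ref{J4}) per unit cell on the edge Bloch wave is negative for a suitable uniform trial strain.} As the trial strain we lengthen the bonds of the planar star by real amounts $\beta_j$ and roll the sheet again. The resulting value is continuous in $\kappa$, in ${\bf k}$ and in the eigenvector. It does not depend on how the frames turn with the strain, because $(Du,\Omega u)=0$ for an eigenvector $u$ and an antisymmetric $\Omega$. It is therefore enough to treat the flat sheet at ${\bf K}$, with equal weights on A and B and any relative phase. The point $-{\bf K}$ follows by time reversal.

Let $\xi_j=p_j+i\psi_j$ describe the real in-plane variation of a bond, and let $\varphi={\bf K}\cdot{\bf x}-\tau$. Including the strain and the general in-plane second harmonic, at an A atom we have
\begin{align*}
\xi_j={}&Be^{i\varphi}+A\zeta^{-j}e^{-i\varphi}+\beta_j+(B_2\zeta^j+A_2\zeta^{-j})e^{2i\varphi}\\
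&+(B_{-2}+A_{-2}\zeta^{-j})e^{-2i\varphi},
\end{align*}
and we normalize $|A|=|B|=1$. At a B atom the same formula holds with $A\leftrightarrow B$, $A_{\pm2}\leftrightarrow B_{\mp2}$ and $\varphi\to-\varphi$. Out-of-plane motion is not forced, and the dihedral energy vanishes. The cubic and quartic terms of a bond are
\begin{align*}
V_3&=-\tfrac18\re\big[(1+\alpha)\xi^3+(3\alpha-1)\xi^2\bar\xi\,\big],\\
V_4&=\tfrac18\psi^4-\big(\tfrac12+\tfrac34\alpha\big)p^2\psi^2+\tfrac7{24}\alpha^2p^4.
\end{align*}
Write the bond rotations as $\im\ln(1+\xi_j)={\rm const}+\im(Z\zeta^{-j})$. To fourth order, the angular energy of a star is
\[
\eta\big(\tfrac94|Z|^2-\tfrac98\re Z^3-\tfrac{81}{64}|Z|^4\big),
\]
where
\[
Z=\xi^--\overline{\xi^+}-\xi^0\xi^-+\overline{\xi^0\xi^+}+\tfrac12\big[\overline{(\xi^-)^2}-(\xi^+)^2\big]+Z_3.
\]
The cubic term is needed only for $\xi^+=0$, where $Z_3=\xi^-(\xi^0)^2-\overline{(\xi^-)^2\xi^0}$.

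Sum over three bonds and two stars, and average over $\varphi$. The quartic term of the first harmonic is $\frac9{32}(7\alpha^2-6\alpha-1-\eta)$. The cubic terms linear in the strain and in the second harmonic are
\begin{align*}
&-\tfrac32L_1\beta^0-\tfrac32L_2\re(\bar A\bar B\beta^-)\\
&-\tfrac98L_3\re(A^2A_2+B^2B_{-2})-\tfrac34L_1\re(A\bar BY),
\end{align*}
where $Y=B_2+\bar A_{-2}$ and
\begin{gather*}
L_1=3\alpha-1+6\eta,\qquad L_2=3\alpha+1-6\eta,\\
L_3=1+\alpha-3\eta.
\end{gather*}
The combination $B_2-\bar A_{-2}$ decouples and is not forced. The quadratic terms in the other variables are
\[
\tfrac32(\beta^0)^2+3|\beta^-|^2-\tfrac32\lambda_D(|A_2|^2+|B_{-2}|^2)-\big(\lambda_D-\tfrac34\big)|Y|^2.
\]
The stationary value of the total does not depend on the phases of $A$ and $B$. It equals
\begin{align}
\Gamma={}&\frac9{32}(7\alpha^2-6\alpha-1-\eta)+\frac{9L_3^2}{32(1+3\eta)}\nonumber\\
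&+\frac{3L_1^2}{16(1+6\eta)}-\frac38L_1^2-\frac3{16}L_2^2.\label{Gamma}
\end{align}
Since $L_3^2\le(1+\alpha)^2$ and $L_1^2+L_2^2\ge18\alpha^2$,
\[
\Gamma\le\tfrac9{32}(8\alpha^2-4\alpha)-\tfrac{27}8\alpha^2=-\tfrac98\alpha(\alpha+1)<0.
\]
This proves (III).

It remains to find a nonzero critical point of $J$. We use a local form of the Nehari method, with compactness restored by translations as in Pankov's work on gap solitons~\cite{pankov}. The band edge is nondegenerate and $\int dq/(\varepsilon^2+q^2)=\pi/\varepsilon$. The Cauchy--Schwarz inequality in Fourier space therefore gives
\[
\|u\|^2\le C\varepsilon^{-2}\|u\|_\varepsilon^2,\qquad\|u\|_\infty^2\le C\varepsilon^{-1}\|u\|_\varepsilon^2.
\]
Put $I(U)=\varepsilon^{-3}J(\varepsilon^{3/2}U)$ and $Q=-\varepsilon^3J_4$. On any fixed ball in the norm $\|\cdot\|_\varepsilon$, Eq.~(\ref{J}) becomes
\begin{equation}
I(U)=\tfrac12\|U\|_\varepsilon^2-Q(U)+O(\varepsilon),\label{I}
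\end{equation}
with $|Q(U)|\le C\|U\|_\varepsilon^4$. The estimates also hold for complex $U$, so by Cauchy's inequalities the first two derivatives of the error are $O(\varepsilon)$ too.

Take a wave packet $u$ on the edge branch with envelope $\mathcal E(\varepsilon\nu)$, where $\mathcal E$ has a smooth, compactly supported Fourier transform. Then $\|u\|_\varepsilon^2\le C\varepsilon$. In (\ref{J4}) use the strain of (III) multiplied by $|\mathcal E(\varepsilon\nu)|^2$. All operators involved have smooth symbols, so to leading order they act on the carrier waves and leave the envelopes unchanged. By (III), $J_4(u)\le-c\sum_\nu|\mathcal E(\varepsilon\nu)|^4+o(1/\varepsilon)$, which is negative and of order $1/\varepsilon$. Thus the supremum $Q_*$ of $Q$ on the sphere $\|U\|_\varepsilon=1$ satisfies $c\le Q_*\le C$.

On the part of this sphere where $Q\ge Q_*/3$, the function $\rho\mapsto I(\rho U)$ has a nondegenerate local maximum at $\rho(U)=(4Q)^{-1/2}+O(\varepsilon)$, with value $1/(16Q)+O(\varepsilon)$. We minimize this value over $U$. Almost minimizing points have $Q>Q_*/2$ and so stay away from the boundary. Ekeland's principle~\cite{ekeland} then gives a minimizing sequence $U_k$ along which the derivative of the value tends to zero. The radial derivative of $I$ vanishes by construction. Hence $u_k=\varepsilon^{3/2}\rho(U_k)U_k$ satisfies
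\[
J'(u_k)\to0,\qquad\|u_k\|^2\le C\varepsilon,\qquad|J_4(u_k)|\ge c\varepsilon^3.
\]
The bounds on $J_4$ and on $\|u\|_\infty$ now give $c\varepsilon\le\|u_k\|_\infty\le C\varepsilon$.

Use the screw symmetry to move the largest amplitude of $u_k$ to layer $0$. The corresponding pairs $(y_k,v_k)$ are bounded, and $F'(y_k,v_k)\to0$. A subsequence converges weakly, and at each site uniformly in $\tau$. Each equation involves finitely many sites, so the limit $(y,v)$ is a square-summable critical point of $F$. Since $\|v_k-u_k\|=O(\varepsilon^{3/2})$, its first harmonic has size at least $c\varepsilon$ in layer $0$. This gives the stated amplitude and minimal period.

Finally, $\mathcal B$ is invertible, and so is $D+\omega^2\partial_\tau^2$ on zero-mean functions obeying (\ref{sym}). Both have finite range, so their inverses decay exponentially in the layer index. The size $E_\nu$ of $(y,v)$ in layer $\nu$ thus satisfies $E_\nu\le C\sum_{\nu'}e^{-c|\nu-\nu'|}E_{\nu'}^2$. Since $E_\nu\to0$, outside a finite interval the kernel $Ce^{-c|\nu-\nu'|}E_{\nu'}$ is a contraction, both on bounded sequences and with the weight $e^{c|\nu|/2}$. Iterating the inequality gives $E_\nu=O(e^{-c|\nu|/2})$. Each end of the tube therefore approaches a rigidly displaced copy of the equilibrium at rest, and nothing is radiated. We have obtained breathers in every admissible sector, which proves the main result for $n\ne m$.

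For armchair tubes $(m,m)$ we have $N=m$, $\kappa=2\pi/(3m)$ and, by (\ref{shift}), $S=0$. Both Dirac points stay in sector $0$, so the gap is closed for the axially symmetric motions considered in Ref.~\cite{sk}. However, the sector $\ell$ lies at distance $\ell\kappa$ from these points and is admissible for $1\le\ell<3m\delta_0/(2\pi)$. Each such sector gives a family of exact breathers, and the families are distinct because they obey different relations (\ref{sym}). In these modes the vibration pattern travels around the tube while staying localized along it. Their frequency lies inside the phonon continuum, but symmetry forbids any coupling to the resonant phonons. This completes the proof.

In conclusion, we have proved that sufficiently wide zigzag, armchair and chiral nanotubes all support exact discrete breathers in the model (\ref{model}). For the constants of Ref.~\cite{sk} the Dirac frequency is 1086~cm$^{-1}$, and $\Gamma\approx-12.2$. For a tube of radius $R$ the gaps (\ref{gap}) are about $135(\rho_0/R)$~cm$^{-1}$ and $78(\rho_0/R)^2\cos3\theta$~cm$^{-1}$. We have not computed the radius above which the proof applies, so it does not certify a particular narrow tube such as $(10,0)$. The continuation of these breathers to large amplitude, and their dynamical stability, remain open.

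\end{document}
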